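\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fill}{fill}

\title{Linear permutation stability for special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

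\begin{abstract}
Chapman and Lubotzky asked which finite complexes have a positive cocycle Cheeger constant with permutation coefficients, or equivalently, which finitely presented groups are flexibly stable in permutations with a linear rate. We answer this question for virtually compact special groups, for Coxeter groups and for fundamental groups of compact $3$-manifolds. In each of these classes, the rate is linear if and only if the group is virtually free.

For virtually compact special groups we obtain a gap theorem. Unless the group is virtually free, its rate is at least a constant times $\eps\log(1/\eps)$. Surface groups show that this bound is optimal.

The proofs use double covers which are branched over a few $2$-cells, and they reduce the cost of repairing such a cover to a filling problem for cochains modulo $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

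A theorem of Arzhantseva--P\u{a}unescu \cite{AP15} says that two permutations which commute at most points are close to two commuting permutations. The same question can be asked for the relations of any finitely presented group $\Gamma$, and it is tied to soficity by an observation of Glebsky--Rivera \cite{GR09}. Becker--Lubotzky \cite{BL20} introduced its flexible form, in which a few points may be added. Becker--Mosheiff \cite{BM21} began the study of the \emph{stability rate} $\rho_\Gamma(\eps)$, which measures how far from an action of $\Gamma$ a tuple of permutations can be if it violates the relations at a proportion $\eps$ of the points. They showed that the rate of $\Z^d$ is polynomial, and that it is not linear for $d\geq 2$.

Linear rates have a topological meaning. Chapman--Lubotzky \cite{CL23a,CL23b} extended the expansion constants of Linial--Meshulam \cite{LM06} and Gromov \cite{Gro10} to cochains with values in symmetric groups. They proved that the resulting Cheeger constant $h_1(K,\Sym)$ of a finite connected polygonal complex $K$ is positive exactly when $\pi_1(K)$ has a linear flexible rate. In \cite[Section 3]{CL23b} they posed the problem of deciding which complexes have this property.

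We solve this problem when $\pi_1(K)$ is virtually compact special in the sense of Haglund--Wise \cite{HW08}. By the works of Agol and Wise \cite{Ago13,Wis04,Wis21}, this class contains all cubulated hyperbolic groups, finitely presented $C'(1/6)$ groups, one-relator groups with torsion and limit groups, in addition to the right-angled Artin groups.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro-main}
Let $\Gamma$ be a virtually compact special group.
\begin{enumerate}
\item If $\Gamma$ is virtually free, then $\rho_\Gamma(\eps)=O(\eps)$.
\item Otherwise there is $c>0$ such that $\rho_\Gamma(\eps)\geq c\,\eps\log(1/\eps)$ for all sufficiently small $\eps>0$.
\end{enumerate}
In particular, a finite connected polygonal complex $K$ with fundamental group $\Gamma$ has $h_1(K,\Sym)>0$ if and only if $\Gamma$ is virtually free.
\end{thm}

Part (1) is implicit in the work of Lazarovich--Levit \cite{LL21}, and the new statement is (2). It is optimal, since Lazarovich--Levit--Minsky \cite{LLM19} obtained $\rho_\Gamma(\eps)=O(\eps\log(1/\eps))$ for closed orientable hyperbolic surfaces. Thus, among the groups of this class which are not virtually free, surface groups have the best possible rate.

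Part (2) follows from a stronger fact: a bounded number of errors can force an unbounded number of corrections, no matter how many points are added.

\begin{thm}[Theorem \ref{thm:special} and Lemma \ref{lem:rate}]\label{thm:intro-bounded}
Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation of a virtually compact special group which is not virtually free. There is a constant $k$ such that for every integer $L\geq1$ there are permutations, indexed by $S$, of a set $X$ with $|X|\leq k^L$, which have the following properties.
\begin{enumerate}
\item There are at most $k$ pairs $(x,r)\in X\times R$ such that $r$ moves $x$.
\item Every action of $\Gamma$ on a finite or infinite set containing $X$ differs from the given permutations at $L$ or more pairs $(x,s)\in X\times S$.
\end{enumerate}
\end{thm}

The idea is as follows. A $1$-cochain $\varphi$ modulo $2$ on a finite cover of $K$ defines a double cover of the $1$-skeleton, and the relations fail exactly on the support of $\delta\varphi$. We show that within the injectivity radius, a repair by arbitrary permutations is at least as expensive as a repair by cochains. Now every non-free compact special group virtually retracts onto a non-free splitting of free groups. The universal cover of the corresponding $2$-complex has a $2$-cell which is not the coboundary of any finitely supported cochain. We branch over at most two copies of this cell, far apart in a cover of controlled degree.

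The same method applies to many groups which are not special. Recall that a subgroup $A$ of a finitely generated group has \emph{codimension one} if the quotient of the Cayley graph by $A$ has at least two ends. Edge groups of non-trivial splittings are examples.

\begin{thm}[Theorem \ref{thm:amenable}]\label{thm:intro-amenable}
Let $\Gamma$ be finitely presented, residually finite and one-ended. If $\Gamma$ has an amenable subgroup of codimension one, then $\rho_\Gamma(\eps)/\eps\to\infty$ as $\eps\to0$.
\end{thm}

Together, these results settle the problem for two more families.

\begin{thm}[Theorems \ref{thm:coxeter} and \ref{thm:3mfd}]
Let $\Gamma$ be a finitely generated Coxeter group, or the fundamental group of a compact $3$-manifold. Then $\Gamma$ has a linear stability rate if and only if it is virtually free.
\end{thm}

For instance, a triangulated closed orientable $3$-manifold has positive Cheeger constant if and only if it is a connected sum of spherical space forms and copies of $S^2\times S^1$.

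\begin{rem}
Some cases of the failure of linearity appear in earlier work. For abelian groups it is due to \cite{BM21}. Certain special groups are not flexibly stable at all, such as products of non-abelian free groups \cite{Ioa20} and some small cancellation groups \cite{BL20}. For surface groups, the rate of \cite{LLM19} is quoted as the exact order in \cite[Section 3]{CL23b}, where the vanishing of the Cheeger constant is deduced from it. Theorem \ref{thm:intro-main} includes a proof of that lower bound, but we do not claim this case as a new statement. We know of no earlier result covering all special groups, all Coxeter groups or all $3$-manifold groups. The problem for arbitrary complexes is not resolved here. See \cite{CP25} for random complexes, and \cite{Bra26} for a different quantitative notion for finitely generated groups.

We borrow several ideas. Almost actions are treated as branched covers in \cite{LLM19}. Branching along a locus of codimension two with a wide collar goes back to Gromov--Thurston \cite{GT87}. Inducing an almost action from a subgroup of finite index is used by Ioana \cite[Lemma 3.3]{Ioa20}.
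\end{rem}

\subsection*{Notations}
We write $\F=\Z/2\Z$. Cochains are cellular and take values in $\F$, unless stated otherwise. The coboundary operator is $\delta$, and $|\varphi|$ is the number of cells in the support of a cochain $\varphi$. For an edge path $\gamma$, we let $\varphi(\gamma)$ be the sum of the values of $\varphi$ along $\gamma$. The characteristic cochain of a cell or a set of cells $E$ is $1_E$. Permutations act on the right, and deck transformations act on the left.

\section{Review of stability rates and special cube complexes}

\subsection{Stability rates}
Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation. An \emph{$S$-set} is a non-empty finite set $X$ with an action of the free group $F(S)$. Its Schreier graph has an edge $(x,s)$ from $x$ to $xs$ for each $x\in X$ and $s\in S$. Its \emph{defect} is
$$\df(X)=\#\{(x,r)\in X\times R: xr\neq x\}.$$
So $X$ is a $\Gamma$-set exactly when $\df(X)=0$. Given two $S$-sets $X$ and $Y$, one of whose underlying sets contains the other, put
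$$d(X,Y)=\sum_{s\in S}\left(1-\frac{\#\{x\in X\cap Y: x\cdot_Xs=x\cdot_Ys\}}{\max(|X|,|Y|)}\right).$$
Let $\dist(X)$ be the infimum of $d(X,Y)$ over the finite $\Gamma$-sets $Y$ for which it is defined.

\begin{defn}
The (flexible) stability rate of $\Gamma$ is
$$\rho_\Gamma(\eps)=\sup\{\dist(X):\df(X)\leq\eps|X|\}.$$
It is called linear if $\rho_\Gamma(\eps)=O(\eps)$.
\end{defn}

The Cheeger constant $h_1(K,\Sym)$ is the infimum, over permutation-valued $1$-cochains on $K$ which are not cocycles, of the ratio between the Hamming norm of the coboundary and the distance to the cocycles. We take all cells to have positive weight. We need this constant only through the following result.

\begin{thm}[\cite{CL23a}; see {\cite[Section 3]{CL23b}}]\label{thm:CL}
Linearity of $\rho_\Gamma$ does not depend on the finite presentation. A finite connected polygonal complex $K$ satisfies $h_1(K,\Sym)>0$ if and only if $\pi_1(K)$ has a linear stability rate.
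\end{thm}

\subsection{Special cube complexes}
A non-positively curved cube complex is \emph{special} if its hyperplanes are embedded and two-sided, no hyperplane directly self-osculates, and no two hyperplanes inter-osculate. A group is \emph{virtually (compact) special} if some subgroup of finite index is the fundamental group of a (compact) special cube complex.

A subgroup $H\leq\Gamma$ is a \emph{virtual retract} if there are a subgroup $\Gamma_0\supset H$ of finite index and a homomorphism $\Gamma_0\to H$ which is the identity on $H$. A virtual retract of a finitely presented group is finitely presented.

\begin{thm}[\cite{HW08}]\label{thm:HW}
Let $Z$ be a compact connected special cube complex.
\begin{enumerate}
\item The group $\pi_1(Z)$ embeds in $\GL_m(\Z)$ for some $m$.
\item If $Y$ is a compact connected cube complex and $Y\to Z$ is a combinatorial local isometry, then $Y$ is special, and $\pi_1(Y)$ embeds in $\pi_1(Z)$ as a virtual retract.
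\end{enumerate}
\end{thm}

Without compactness, we have the following result of Minasyan.

\begin{thm}[\cite{Min21}]\label{thm:Min}
Every finitely generated abelian subgroup of a finitely generated virtually special group is a virtual retract.
\end{thm}

\section{Cuts of almost covers}

\subsection{Cuts}
By a \emph{complex} we mean a finite connected $2$-dimensional CW complex $K$ whose $2$-cells are attached along based closed edge paths of positive length.

\begin{defn}
An \emph{almost cover} of $K$ is a non-empty finite covering of graphs $X\to K^{(1)}$. Its defect $\df(X)$ is the number of lifts of attaching paths which are not closed.

A \emph{cut} of $X$ is a set $D$ of edges of $X$ with the following property: if an edge path in $X$ uses no edge of $D$, and its image in $K$ is closed and null-homotopic, then the path is closed. We denote the least size of a cut by $\cut(X)$.
\end{defn}

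Note that $\cut(X)=0$ if $\df(X)=0$. For the presentation complex of $\langle S\mid R\rangle$, the almost covers are the Schreier graphs of $S$-sets, and the two definitions of defect agree.

\begin{rem}\label{rem:collapse}
Contracting a maximal tree $T\subset K$ gives a presentation $\langle S\mid R\rangle$ of $\pi_1(K)$. Contracting all lifts of $T$ turns an almost cover $X$ of degree $n$ into an $S$-set $X'$ with $n$ points and the same defect. Every cut of $X'$ is a cut of $X$, because two vertices of one lift of $T$ which have the same image in $K$ are equal. Hence $\cut(X')\geq\cut(X)$.
\end{rem}

\begin{defn}\label{def:obstructed}
Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation.
\begin{enumerate}
\item $\Gamma$ is \emph{obstructed} if $\cut(X)/\df(X)$ is unbounded on the $S$-sets with $\df(X)>0$.
\item $\Gamma$ is \emph{logarithmically obstructed} if there is an integer $k\geq2$ such that for every integer $L\geq1$ some $S$-set $X$ satisfies
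$$\df(X)\leq k,\qquad |X|\leq k^L,\qquad \cut(X)\geq L.$$
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:rate}
Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation.
\begin{enumerate}
\item Let $X$ be an $S$-set and $Y$ a $\Gamma$-set, possibly infinite. Then
$$D=\{(x,s)\in X\times S: x\notin Y\text{ or }x\cdot_Xs\neq x\cdot_Ys\}$$
is a cut of $X$. Consequently $\dist(X)\geq\cut(X)/|X|$.
\item If $\Gamma$ is obstructed, then $\rho_\Gamma(\eps)/\eps\to\infty$ as $\eps\to0$.
\item If $\Gamma$ is logarithmically obstructed, then $\rho_\Gamma(\eps)\geq c\,\eps\log(1/\eps)$ for some $c>0$ and all sufficiently small $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
A path of positive length in $X$ which avoids $D$ is also a path in $Y$ with the same label. It is therefore closed if its label is trivial in $\Gamma$. For finite $Y$ we have $d(X,Y)\geq|D|/|X|$, which proves (1).

Suppose that $\df(X)\leq m$, where $m\geq1$, and let $0<\eps\leq m/|X|$. Add fixed points to $X$ until it has $n=\lceil m/\eps\rceil\leq 2m/\eps$ points. This changes neither the defect nor the least size of a cut. Since $m\leq\eps n$, part (1) gives
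\begin{equation}\label{eq:dilute}
\rho_\Gamma(\eps)\geq\frac{\cut(X)}{2m}\,\eps .
\end{equation}
Taking $m=\df(X)$ proves (2). For (3), let $\eps\leq1/k$, and let $L$ be the largest integer with $k^L\leq1/\eps$. Then $L\geq\log(1/\eps)/(2\log k)$, and we apply \eqref{eq:dilute} with $m=k$.
\end{proof}

\subsection{Virtual retracts}
Both properties in Definition \ref{def:obstructed} pass from a virtual retract to the ambient group. Taking $H=\Gamma$ below shows that they do not depend on the presentation.

\begin{prop}\label{prop:retract}
Let $H=\langle T\mid Q\rangle$ be a virtual retract of $\Gamma=\langle S\mid R\rangle$, where both presentations are finite. There is an integer $\kappa\geq1$ such that to every $T$-set $X$ one can associate an $S$-set $\hat X$ with
$$|\hat X|\leq\kappa|X|,\qquad \df(\hat X)\leq\kappa\df(X),\qquad \cut(X)\leq\kappa\big(\cut(\hat X)+\df(X)\big).$$
In particular, if $H$ is obstructed (resp.\ logarithmically obstructed), then so is $\Gamma$.
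\end{prop}

\begin{proof}
Implied constants in this proof are independent of $X$. A fixed word in $F(T)$ which is trivial in $H$ is a product of conjugates of relators and their inverses. Hence it moves $O(\df(X))$ points of $X$.

Let $p:\Gamma_0\to H$ be a retraction from a subgroup of finite index. Let $\Omega=\Gamma_0\backslash\Gamma$, with base point $o$, and choose coset representatives $g_\omega$ with $g_o=1$. For $\omega\in\Omega$ and $s\in S$, choose $w(\omega,s)\in F(T)$ representing $p(g_\omega sg_{\omega s}^{-1})$. Extend $w$ to $\Omega\times F(S)$ by the rule $w(\omega,uu')=w(\omega,u)w(\omega u,u')$. Then $w(\omega,u)$ represents $p(g_\omega ug_{\omega u}^{-1})$ for every $u$. Define
$$\hat X=\Omega\times X,\qquad(\omega,x)u=(\omega u,\,x\,w(\omega,u)).$$
A relator $r\in R$ fixes $\Omega$ pointwise, and the words $w(\omega,r)$ are trivial in $H$. This gives the first two inequalities.

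Let $\hat D$ be a cut of $\hat X$. For each $t\in T$, choose a word $u_t$ in $S^{\pm1}$ representing $t\in\Gamma_0$. Then $u_t$ fixes $o$, and $w(o,u_t)t^{-1}$ is trivial in $H$. Let $D$ consist of the edges $(x,t)$ such that $x\,w(o,u_t)\neq xt$, or such that the path with label $u_t$ starting at $(o,x)$ uses an edge of $\hat D$. For fixed $t$ and $j$, the $j$-th edge of this path determines $x$. Therefore $|D|=O(\df(X)+|\hat D|)$.

Consider a path from $x$ to $x'$ in $X$ which avoids $D$ and whose label is trivial in $H$. Replacing each letter $t$ by $u_t$ gives a path from $(o,x)$ to $(o,x')$ in $\hat X$ which avoids $\hat D$ and whose label is trivial in $\Gamma$. Hence $x=x'$. So $D$ is a cut, and the third inequality follows.

The inequalities show that $\Gamma$ is obstructed if $H$ is. If $H$ is logarithmically obstructed with constant $k$, choose $X$ for the parameter $\kappa(L+k)$. Then $\cut(\hat X)\geq L$, $\df(\hat X)\leq\kappa k$ and $|\hat X|\leq\kappa k^{\kappa(L+k)}$, as required.
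\end{proof}

\subsection{Branched double covers}\label{sec:double}
Let $\tK$ be the universal cover of a complex $K$, and let $N\leq\pi_1(K)$ have finite index. Put $K_N=N\backslash\tK$. We identify a $1$-cochain $\varphi$ on $K_N$ with its $N$-invariant pull-back $\tilde\varphi$ on $\tK$.

\begin{defn}
The almost cover $X_\varphi$ has vertex set $K_N^{(0)}\times\F$. For each edge $a$ of $K_N$ from $x$ to $y$ and each $i\in\F$, it has an edge from $(x,i)$ to $(y,i+\varphi(a))$.
\end{defn}

A closed path $\gamma$ in $K_N$ has closed lifts in $X_\varphi$ exactly when $\varphi(\gamma)=0$. Thus $X_\varphi$ has degree $2[\pi_1(K):N]$ over $K^{(1)}$, and
\begin{equation}\label{eq:defect}
\df(X_\varphi)=2|\delta\varphi|.
\end{equation}

\begin{defn}
For a finitely supported $2$-cochain $z$ on $\tK$, let $\Fill(z)$ be the least value of $|\eta|$ over the finitely supported $1$-cochains $\eta$ with $\delta\eta=z$. If there is no such cochain, put $\Fill(z)=\infty$.
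\end{defn}

\begin{example}
Let $\tK$ be the plane with its square tiling. Each edge lies in two squares, so the coboundary of a finitely supported $1$-cochain is supported on an even number of squares. Hence $\Fill(1_\sigma)=\infty$ for every square $\sigma$.
\end{example}

Fix a vertex $v$ of $\tK$, and give the $1$-skeleton its path metric $d_{\tK}$. The \emph{height} of an edge is the larger of the distances from $v$ to its endpoints. Let $B(t)$ be the finite subgraph formed by the vertices at distance at most $t$ from $v$ and the edges of height at most $t$. Let $\ell\geq1$ be an integer bounding the lengths of the attaching paths. The heights of two edges of one $2$-cell differ by at most $\ell$.

\begin{prop}\label{prop:local}
Let $z$ be a finitely supported $2$-cochain on $\tK$, and suppose that all edges of the cells in its support lie in $B(t_0)$. Let $L\geq1$ be an integer and $t=t_0+L\ell$. Assume that
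\begin{enumerate}
\item[(a)] $d_{\tK}(v,gv)>2t$ for all $g\in N\setminus\{1\}$;
\item[(b)] $\delta\tilde\varphi(\tau)=z(\tau)$ for every $2$-cell $\tau$ whose edges all lie in $B(t)$.
\end{enumerate}
Then $\cut(X_\varphi)\geq\min\{L,\Fill(z)\}$.
\end{prop}

\begin{proof}
Let $D$ be a cut of $X_\varphi$ with $|D|<L$. We show that $\Fill(z)\leq|D|$. Let $\tilde D$ be the set of edges of $B(t)$ whose image in $K_N$ is the image of an edge of $D$. By (a), the graph $B(t)$ embeds in $K_N$, so $|\tilde D|\leq|D|$.

Let $\gamma$ be a closed path in $B(t)$ avoiding $\tilde D$. Project it to $K_N$ and lift it to $X_\varphi$. The lift avoids $D$, and its image in $K$ is closed and null-homotopic. So the lift is closed, which means that $\tilde\varphi(\gamma)=0$. Hence there is a function $h$ on the vertices of $B(t)$ such that the cochain $\varphi'=\tilde\varphi+\delta h$ on $B(t)$ is supported in $\tilde D$.

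Divide $(t_0,t]$ into $L$ intervals of the form $(s,s+\ell]$. Since $|\tilde D|<L$, one of them does not contain the height of any edge of $\tilde D$. Fix such an interval $(s,s+\ell]$. Define a $1$-cochain $\eta$ on $\tK$ to be $\varphi'$ on the edges of height at most $s$, and zero on all other edges. Then $|\eta|\leq|D|$.

Let $\tau$ be a $2$-cell. If some edge of $\tau$ has height at most $s$, then all its edges have height at most $s+\ell\leq t$, and $\eta=\varphi'$ on all of them. By (b),
$$\delta\eta(\tau)=\delta\varphi'(\tau)=\delta\tilde\varphi(\tau)=z(\tau).$$
Otherwise $\delta\eta(\tau)=0$, and also $z(\tau)=0$ because $s\geq t_0$. Thus $\delta\eta=z$.
\end{proof}

\section{Amenable subgroups of codimension one}

In the first application of Proposition \ref{prop:local}, the cochain is a large finite piece of a wall in the Cayley graph. Amenability makes the boundary of the piece small, and one-endedness prevents it from having a smaller filling.

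\begin{lem}\label{lem:folner}
Let $K$ be the complex of a finite presentation of a one-ended group $\Gamma$ which has an amenable subgroup $A$ of codimension one. Then there are finitely supported $1$-cochains $\varphi_0$ on $\tK$, with $\delta\varphi_0\neq0$, for which $\Fill(\delta\varphi_0)/|\delta\varphi_0|$ is arbitrarily large.
\end{lem}

\begin{proof}
Delete finitely many edges from the graph $A\backslash\tK^{(1)}$ so as to leave two distinct infinite components $U$ and $U'$. The coboundary of the characteristic function of the vertices of $U$ has finite support. Let $\zeta$ be its pull-back to $\tK$. Then $\delta\zeta=0$, and the support of $\zeta$ is a disjoint union $\bigsqcup_{a\in A}aE$ for a finite set $E$ of edges.

Choose a bi-infinite simple edge path in $A\backslash\tK^{(1)}$ with one tail in $U$ and the other in $U'$, and let $\beta$ be a lift of it to $\tK$. The translates $a\beta$, for $a\in A$, are simple and pairwise edge-disjoint. Each of them contains a finite odd number of edges from the support of $\zeta$.

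Choose a finite set $P\subset A$ with the following properties. First, every edge of $\beta$ in the support of $\zeta$ lies in $PE$. Second, $a\in P$ whenever some $2$-cell has an edge in $E$ and an edge in $aE$. Given $0<\theta<1$, amenability provides a non-empty finite set $\Phi\subset A$ such that
$$\Phi^\circ=\{a\in\Phi:aP\subset\Phi\}\quad\text{satisfies}\quad|\Phi\setminus\Phi^\circ|\leq\theta|\Phi|.$$
Put $\varphi_0=1_{\Phi E}$ and $z=\delta\varphi_0$.

If a $2$-cell $\tau$ has an edge in $\Phi^\circ E$, then $\varphi_0=\zeta$ on all edges of $\tau$, so $z(\tau)=0$. Hence each cell in the support of $z$ has an edge in $(\Phi\setminus\Phi^\circ)E$. If every edge lies in at most $b$ two-dimensional cells, we obtain
\begin{equation}\label{eq:small}
|z|\leq b\,|E|\,\theta\,|\Phi|.
\end{equation}

Now let $\eta$ be finitely supported with $\delta\eta=z$. Since $\tK$ is simply connected, $\eta+\varphi_0=\delta h$ for some function $h$ on the vertices. As $\delta h$ has finite support and $\Gamma$ is one-ended, $h$ is constant outside a finite set. So for each $a\in\Phi^\circ$,
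$$\eta(a\beta)=\varphi_0(a\beta)=\zeta(a\beta)=1.$$
These paths are edge-disjoint, and therefore $\Fill(z)\geq(1-\theta)|\Phi|$. In particular $z\neq0$. Compare this with \eqref{eq:small} and let $\theta\to0$.
\end{proof}

\begin{thm}\label{thm:amenable}
Let $\Gamma$ be a finitely presented, residually finite, one-ended group with an amenable subgroup of codimension one. Then $\Gamma$ is obstructed, and $\rho_\Gamma(\eps)/\eps\to\infty$ as $\eps\to0$.
\end{thm}

\begin{proof}
Take $\varphi_0$ from Lemma \ref{lem:folner} and put $z=\delta\varphi_0$. Choose $t_0$ so that $B(t_0)$ contains the support of $\varphi_0$ and all edges of the cells in the support of $z$. Let $L=|\varphi_0|\geq\Fill(z)$ and $t=t_0+L\ell$. By residual finiteness, some subgroup $N$ of finite index satisfies condition (a) of Proposition \ref{prop:local}.

The cochain $\tilde\varphi=\sum_{g\in N}g\varphi_0$ is $N$-invariant. By (a), it agrees with $\varphi_0$ on $B(t)$, so (b) holds as well. Hence $\cut(X_\varphi)\geq\Fill(z)$, while $\df(X_\varphi)\leq2|z|$ by \eqref{eq:defect}. So $\Gamma$ is obstructed, and Lemma \ref{lem:rate} applies.
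\end{proof}

\section{Stability rates of special groups}

The walls of a special group need not have amenable stabilizers, and then their finite pieces have large boundary. We use pieces which are infinite in the universal cover, and close them up in a finite cover by means of a virtual retraction. Before doing so, we treat the groups for which there is no obstruction.

\subsection{Warm-up: virtually free groups}
The following argument uses the orbit-counting method of \cite{LL21}. It is short because we are allowed to add points.

\begin{prop}\label{prop:vfree}
A finitely generated virtually free group has a linear stability rate.
\end{prop}

\begin{proof}
Write $\Gamma$ as the fundamental group of a finite graph of finite groups, and fix a maximal tree. For an edge $e$ from $u$ to $w$, let $\alpha_e:G_e\to G_u$ and $\omega_e:G_e\to G_w$ be the inclusions. By Theorem \ref{thm:CL}, we may use the presentation whose generators are the elements of the vertex groups and one letter $t_e$ for each edge. Its relations are the multiplication tables of the vertex groups, the relations $\alpha_e(g)t_e=t_e\omega_e(g)$ for $g\in G_e$, and $t_e=1$ for the edges of the tree.

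Let $X$ be an $S$-set with defect $m$. For a vertex $u$, let
$$X_u=\{x\in X:(xg)h=x(gh)\text{ for all }g,h\in G_u\}.$$
This set is $G_u$-invariant and is a $G_u$-set. For an edge $e$ from $u$ to $w$, let $X_e$ be the set of $x\in X_u$ such that $xt_e\in X_w$ and $x\alpha_e(g)t_e=xt_e\omega_e(g)$ for all $g\in G_e$. If $e$ lies in the tree, we also require that $t_e$ fix each point of $x\alpha_e(G_e)$. Then $X_e$ is $\alpha_e(G_e)$-invariant, and $t_e$ maps it equivariantly and injectively into $X_w$. The intersection $X'$ of all the sets $X_u$ and $X_e$ misses $O(m)$ points of $X$.

Let $\mathcal B(G)$ be the free abelian group on the isomorphism classes of transitive $G$-sets. Consider
$$\partial:\bigoplus_u\mathcal B(G_u)\to\bigoplus_e\mathcal B(G_e),\qquad(\partial\lambda)_e=\alpha_e^*\lambda_u-\omega_e^*\lambda_w .$$
The vector $\xi=([X_u])_u$ satisfies $\|\partial\xi\|=O(m)$. Since $\partial$ splits over its image, there is an integral vector $\lambda$ with $\partial(\xi+\lambda)=0$ and $\|\lambda\|=O(m)$.

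The kernel of $\partial$ contains a vector whose coordinates are all positive. Indeed, choose a finite quotient $G$ of $\Gamma$ in which all vertex groups embed, and restrict the $\Gamma$-set $\bigsqcup_{P\leq G}P\backslash G$ to the vertex groups. After adding $O(m)$ copies of this vector, we may assume that $\lambda$ has non-negative coordinates.

Thus each $X_u$ can be enlarged by $O(m)$ points to a $G_u$-set $Y_u$, in such a way that $Y_u\cong Y_w$ as $G_e$-sets for every edge $e$ from $u$ to $w$. By cancellation of finite $G_e$-sets, $t_e|_{X_e}$ extends to an equivariant bijection $Y_u\to Y_w$. Identifying the sets $Y_u$ along the edges of the tree gives a $\Gamma$-set $Y\supset X'$ with $|Y|\leq|X|+O(m)$. We have $x\cdot_Xs=x\cdot_Ys$ whenever $x$ and $x\cdot_Xs$ lie in $X'$. After adding fixed points to $Y$ if $|Y|<|X|$, and relabeling $Y\setminus X'$, we may assume that $X\subset Y$. Then $d(X,Y)=O(m/|X|)$.
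\end{proof}

\subsection{Splittings with free vertex groups}
Let $H$ be an amalgam $V_1*_CV_2$ or an HNN extension $V_1*_C$, where the groups $V_i$ and $C$ are finitely generated and free. Let $c_1,\ldots,c_n$ be a basis of $C$. Let $u_j$ and $u_j'$ be words for the images of $c_j$ under the two inclusions of $C$.

We realize $H$ as the fundamental group of the following complex $K$. Take a rose for each vertex group, and an edge $e$ from the vertex of the first rose to that of the second. In the HNN case there is only one rose, and $e$ is a loop. Attach a $2$-cell along $u_j\,e\,(u_j')^{-1}e^{-1}$ for each $j$. We base $K$ at the initial vertex of $e$, and identify $c_j$ with the class of $u_j$.

Fix a lift $v\in\tK$ of the base point. Let $\tilde e$ be the lift of $e$ starting at $v$, and let $\sigma_j$ be the lift of the $j$-th $2$-cell whose attaching path starts at $v$. The attaching path of $g\sigma_j$, for $g\in H$, crosses exactly two lifts of $e$, namely $g\tilde e$ and $gc_j\tilde e$, once each.

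\begin{lem}\label{lem:essential}
If $H$ is not free, then $\Fill(1_{\sigma_i})=\infty$ for some $i$.
\end{lem}

\begin{proof}
Suppose not. Then every finitely supported $2$-cochain on $\tK$ is the coboundary of a finitely supported $1$-cochain. Let $\mathcal C_*$ be the cellular chain complex of $\tK$ over $\F$. It consists of finitely generated free $\F H$-modules, and its $\F H$-dual is the complex of finitely supported cochains. So the dual of $\partial:\mathcal C_2\to\mathcal C_1$ is surjective, and hence split surjective. Dualizing again shows that $\partial$ is split injective, so $\mathcal C_1/\partial\mathcal C_2$ is projective. Since $\tK$ is simply connected, the sequence
$$0\to\mathcal C_1/\partial\mathcal C_2\to\mathcal C_0\to\F\to0$$
is exact. Thus $H$ has cohomological dimension at most one over $\F$. By Dunwoody's theorem \cite{Dun79}, $H$ acts on a tree with finite stabilizers. But $H$ is torsion-free, because its vertex groups $V_i$ are. So $H$ is free, which is a contradiction.
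\end{proof}

Next we find periodic cochains whose coboundary is a single orbit of this cell.

\begin{lem}\label{lem:periodic}
Let $N\leq H$ be a subgroup which retracts onto $C\cap N$, and let $1\leq i\leq n$. Then there is a $1$-cochain $\tilde\varphi$ on $\tK$, invariant under a subgroup $N'\leq N$ of index at most two, such that
$$\delta\tilde\varphi=1_{N\sigma_i}.$$
\end{lem}

\begin{proof}
The Cayley graph of $C$ with respect to its basis is a tree. So there is a unique function $\psi:C\to\F$ such that $\psi(1)=0$ and
\begin{equation}\label{eq:psi}
\psi(g)+\psi(gc_j)=\begin{cases}1&\text{if }j=i\text{ and }g\in C\cap N,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $a\in C\cap N$, the function $g\mapsto\psi(ag)+\psi(a)$ satisfies the same conditions. Hence
\begin{equation}\label{eq:additive}
\psi(ag)=\psi(a)+\psi(g)\qquad\text{for }a\in C\cap N,\ g\in C.
\end{equation}
In particular, $\psi$ restricts to a homomorphism on $C\cap N$. Composing with the retraction extends this restriction to a homomorphism $\chi:N\to\F$. Put $N'=\ker\chi$.

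Define $\mu:H\to\F$ to be zero outside the set $NC$, and put
$$\mu(ag)=\chi(a)+\psi(g)\qquad\text{for }a\in N,\ g\in C.$$
Two such factorizations of one element differ by an element of $C\cap N$, so $\mu$ is well defined by \eqref{eq:additive}. It is invariant under left multiplication by $N'$.

Let $\tilde\varphi(h\tilde e)=\mu(h)$ for $h\in H$, and let $\tilde\varphi$ vanish on all other edges. Then
$$\delta\tilde\varphi(h\sigma_j)=\mu(h)+\mu(hc_j).$$
If $h\notin NC$, both terms vanish. If $h=ag\in NC$, the sum equals $\psi(g)+\psi(gc_j)$. By \eqref{eq:psi}, this is non-zero exactly when $j=i$ and $h\in N$.
\end{proof}

\begin{prop}\label{prop:splitting}
Suppose that $H$ is not free, that $H$ embeds in $\GL_m(\Z)$, and that $C$ is a virtual retract of $H$. Then $H$ is logarithmically obstructed.
\end{prop}

\begin{proof}
Let $p:H_0\to C$ be a retraction from a subgroup of finite index, and choose $i$ as in Lemma \ref{lem:essential}. Given $L\geq1$, put $t_0=\ell$ and $t=(L+1)\ell$.

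The edges outside a maximal tree of $K$ give generators of $H$. Let $\Lambda\geq2$ be an integer bounding the operator norms of these generators and their inverses. If $d_{\tK}(v,gv)\leq2t$, then $g$ has word length at most $2t$, so its matrix entries have absolute value at most $\Lambda^{2t}$. Put $q=\Lambda^{2t}+2$, and let $N_1$ be the kernel of $H\to\GL_m(\Z/q\Z)$. Then $[H:N_1]\leq q^{m^2}$, and
\begin{equation}\label{eq:girth}
d_{\tK}(v,gv)>2t\qquad\text{for all }g\in N_1\setminus\{1\}.
\end{equation}
Define
$$N=\{g\in H_0\cap N_1:p(g)\in N_1\}.$$
This subgroup has index at most $[H:H_0]\,q^{2m^2}$. Since $p\circ p=p$, the map $p$ retracts $N$ onto $C\cap N$.

Take $\tilde\varphi$ and $N'$ from Lemma \ref{lem:periodic}, and let $\varphi$ be the induced cochain on $K_{N'}$. Its coboundary is supported on $[N:N']\leq2$ cells. So $\df(X_\varphi)\leq4$ by \eqref{eq:defect}.

We apply Proposition \ref{prop:local} to the subgroup $N'$ and the cochain $z=1_{\sigma_i}$. The edges of $\sigma_i$ lie in $B(t_0)$. Condition (a) follows from \eqref{eq:girth}. If $g\in N$ and the edges of $g\sigma_i$ lie in $B(t)$, then $gv\in B(t)$, so $g=1$ by \eqref{eq:girth}. This is condition (b). Since $\Fill(z)=\infty$, we conclude that $\cut(X_\varphi)\geq L$.

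Finally, the degree of $X_\varphi$ is at most $4[H:H_0]\,q^{2m^2}$. This is at most $k^L$ for a constant $k\geq4$ independent of $L$. Remark \ref{rem:collapse} turns $X_\varphi$ into the required $S$-set.
\end{proof}

\subsection{Cutting along hyperplanes}
We now locate a splitting of the above kind inside a special group.

\begin{thm}\label{thm:special}
A virtually compact special group which is not virtually free is logarithmically obstructed.
\end{thm}

\begin{proof}
Let $Z$ be a compact connected special cube complex whose fundamental group has finite index in the given group $\Gamma$. Then $\pi_1(Z)$ is not free. Among the connected locally convex subcomplexes of $Z$ with non-free fundamental group, choose one with the fewest edges, and call it $Z_0$. Put $H=\pi_1(Z_0)$. By Theorem \ref{thm:HW}, the complex $Z_0$ is special, $H$ embeds in some $\GL_m(\Z)$, and $H$ is a virtual retract of $\Gamma$.

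Let $W$ be a hyperplane of $Z_0$, and let $Z_1$ be the union of the cubes of $Z_0$ which are disjoint from $W$. The link of a vertex in $Z_1$ is the full subcomplex of its link in $Z_0$ spanned by the ends of edges not dual to $W$. So $Z_1$ is locally convex in $Z_0$, and hence in $Z$. It has fewer edges than $Z_0$. By the choice of $Z_0$, its components have free fundamental groups, and these are finitely generated.

Since $W$ is embedded and two-sided, $Z_0$ is obtained from $Z_1$ by attaching $W\times[0,1]$ along $W\times\{0,1\}$. In particular $Z_1$ has one or two components. The two attaching maps are local isometries, so they are injective on fundamental groups. Thus $H$ is an amalgam or an HNN extension of finitely generated free groups along $C=\pi_1(W)$. The group $C$ is finitely generated, and it is free because it embeds in a free group. By Theorem \ref{thm:HW}, applied to an attaching map $W\to Z_0$, it is a virtual retract of $H$.

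Proposition \ref{prop:splitting} shows that $H$ is logarithmically obstructed. By Proposition \ref{prop:retract}, so is $\Gamma$.
\end{proof}

Together with Lemma \ref{lem:rate}(1), this proves Theorem \ref{thm:intro-bounded}. It also completes the proof of the gap theorem.

\begin{thm}\label{thm:main}
Let $\Gamma$ be virtually compact special. If $\Gamma$ is virtually free, its stability rate is linear. Otherwise $\rho_\Gamma(\eps)\geq c\,\eps\log(1/\eps)$ for some $c>0$ and all sufficiently small $\eps$. A finite connected polygonal complex $K$ with fundamental group $\Gamma$ has $h_1(K,\Sym)>0$ in the first case, and $h_1(K,\Sym)=0$ in the second.
\end{thm}

\begin{proof}
The first statement is Proposition \ref{prop:vfree}. The second follows from Theorem \ref{thm:special} and Lemma \ref{lem:rate}(3). The last follows from Theorem \ref{thm:CL}.
\end{proof}

\begin{cor}\label{cor:flat}
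A finitely presented virtually special group which contains $\Z^2$ is logarithmically obstructed.
\end{cor}

\begin{proof}
The group $\Z^2$ is compact special and not virtually free, so it is logarithmically obstructed. It is a virtual retract by Theorem \ref{thm:Min}, and Proposition \ref{prop:retract} applies.
\end{proof}

\subsection{Coxeter groups and $3$-manifolds}

\begin{thm}\label{thm:coxeter}
A finitely generated Coxeter group which is not virtually free is logarithmically obstructed. Hence a finitely generated Coxeter group has a linear stability rate if and only if it is virtually free.
\end{thm}

\begin{proof}
By \cite{HW10}, finitely generated Coxeter groups are virtually special, and the word-hyperbolic ones are virtually compact special. If the group contains $\Z^2$, we apply Corollary \ref{cor:flat}. Otherwise it is word-hyperbolic by Moussong's theorem \cite{Mou88}, and we apply Theorem \ref{thm:special}. The second statement follows from Lemma \ref{lem:rate} and Proposition \ref{prop:vfree}.
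\end{proof}

For $3$-manifolds we use the following consequences of geometrization and cubulation; see \cite{AFW15} for an account. Let $M$ be a compact, orientable, irreducible $3$-manifold with infinite fundamental group.
\begin{enumerate}
\item[(M1)] $M$ is aspherical, and $\pi_1(M)$ is residually finite \cite{Hem87}.
\item[(M2)] If $\pi_1(M)$ does not contain $\Z^2$, then it is a convex cocompact Kleinian group, and it is virtually compact special \cite{Ago13,Wis21}.
\item[(M3)] If $\partial M\neq\emptyset$, then $\pi_1(M)$ is virtually special \cite{Wis21,Liu13,PW18}.
\end{enumerate}
Some closed aspherical $3$-manifolds, such as those modeled on Nil or Sol, do not have virtually special fundamental groups. These are handled by Theorem \ref{thm:amenable}.

\begin{thm}\label{thm:3mfd}
The fundamental group of a compact connected $3$-manifold is either virtually free or obstructed. Hence it has a linear stability rate if and only if it is virtually free.
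\end{thm}

\begin{proof}
Let $\Gamma=\pi_1(M)$, and suppose that it is not virtually free. By Proposition \ref{prop:retract}, we may replace $\Gamma$ by a subgroup of finite index or by a free factor, as long as the new group is not virtually free. Pass to an orientable cover, cap off the boundary spheres, and take the prime decomposition. A free product of finitely many finitely generated virtually free groups is virtually free. So some prime summand has a fundamental group which is not virtually free. We may therefore assume that $M$ is orientable and irreducible, and that $\Gamma$ is infinite.

If $\Gamma$ does not contain $\Z^2$, use (M2) and Theorem \ref{thm:special}. If it contains $\Z^2$ and $\partial M\neq\emptyset$, use (M3) and Corollary \ref{cor:flat}.

It remains to treat the case where $M$ is closed and $\Gamma$ contains a subgroup $A\cong\Z^2$. By (M1), the group $\Gamma$ is residually finite. It is one-ended, since $M$ is a closed aspherical $3$-manifold. The cover $M_A$ corresponding to $A$ is an orientable open $3$-manifold homotopy equivalent to a torus. Let $\alpha\in H^1_c(M_A;\Q)$ be Poincar\'e dual to a generator $\xi$ of $H_2(M_A;\Q)$. For every $\beta\in H^1(M_A;\Q)$,
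$$\langle\alpha\smile\beta,\xi\rangle=\pm\int_{M_A}\alpha\smile\alpha\smile\beta=0.$$
The cup product pairing on the first cohomology of a torus is non-degenerate, so $\alpha$ maps to zero in $H^1(M_A;\Q)$. Since $\alpha\neq0$, the manifold $M_A$ has at least two ends. Thus $A$ has codimension one, and Theorem \ref{thm:amenable} shows that $\Gamma$ is obstructed.

The second statement follows from Lemma \ref{lem:rate} and Proposition \ref{prop:vfree}.
\end{proof}

\end{document}
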